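\documentclass[12pt,a4paper,parskip=half,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hB}{\hspace*{\fill}$\square$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\KX}{K\mathcal{X}}
\newcommand{\End}{\mathrm{End}}
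\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tr}{\mathrm{tr}_{\cO^{\infty}(f)}}
\newcommand{\dc}{\partial^{\mathrm{cone}}}
\newcommand{\pic}{\pi_{0}^{\mathrm{crs}}}

\title{The topological $L^{2}$-index theorem and powers of the covering group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bunke's version of Atiyah's $L^{2}$-index theorem in topological
coarse $K$-homology. We derive the equality of the indices from one explicit unitary
equivalence over the reduced $C^{*}$-algebra of a power of the covering group. The argument
needs no algebraic $K$-theory. It applies to every coefficient category with a continuous
trace, and under weaker assumptions on the base.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the $L^{2}$-index theorem for uniform coverings in topological
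coarse $K$-homology.

We first explain the idea in ordinary topology. Let $G$ be a finite group and $X\to Y$ be a
$G$-covering of a finite complex. Let $L$ be the flat bundle associated with the regular
representation, and set $\ell:=[L]/|G|$ in $K^{0}(Y)\otimes\mathbb{Q}$. The pairing of a
$K$-homology class with $\ell$ is the normalized index of its lift to $X$. The tensor square
of the regular representation is a sum of $|G|$ copies of it, so $1-\ell$ is idempotent. If
$Y$ is a union of $N$ open sets over which the covering is trivial, then $(1-\ell)^{N}=0$.
Hence $\ell=1$, and this is the $L^{2}$-index theorem for finite groups.

Our aim is to carry this argument over to arbitrary groups and to the setting of
\cite{Bun25}. There $f:X\to Y$ is a uniform $G$-covering and $\bC$ is a $C^{*}$-category with
a continuous trace $\tau$. Symbols of elliptic operators are replaced by classes in the coarse
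$K$-homology of the cone $\cO^{\infty}(Y)$. They are lifted to $X$ by a transfer $\tr$, and
their indices are their images under the cone boundary $\dc$. For the moment let $X$ be
coarsely connected and $G$-bounded. Then $\tau$ induces $\C$-valued homomorphisms
$\tau^{K}_{Y}$ and $\tau^{K,G}_{X}$ on the groups containing the indices. The topological
$L^{2}$-index theorem \cite[Thm.~11.3]{Bun25} asserts, under further assumptions, that
\begin{equation}\label{intro}
\tau_{X}^{K,G}\circ\dc\circ\tr=\tau^{K}_{Y}\circ\dc:
\pi_{1}\KX_{\bC}(\cO^{\infty}(Y))\to\C\ .
\end{equation}

The proof in \cite{Bun25} starts from an algebraic analogue of \eqref{intro}, which is shown
by squeezing. It passes to topological $K$-theory through an uncompleted coarse homology
theory and a trace-preserving algebraic approximation of topological $K$-theory. Such an
approximation is a hypothesis of the theorem. It is constructed there for Hilbert space
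coefficients, using homotopy $K$-theory, cyclic homology and theorems of Suslin--Wodzicki and
Corti\~nas--Thom. A motivic finiteness condition on $Y$ ensures that the approximation detects
all classes.

We argue directly with a unitary $u$ representing the given class and its lift $\tilde u$.
Let $N$ be as above. Every non-empty subset $I$ of $\{1,\dots,N\}$ determines a diagonal
embedding $G\to G^{N}$. Pushing $\tilde u$ forward gives a unitary $u_{I}$ with coefficients
in $C^{*}_{r}(G^{N})$ and with the same index as $\tilde u$. This replaces the identity
$\ell^{2}=\ell$. We set $u_{\emptyset}:=u\otimes 1$. From a partition of unity we write down a
unitary equivalence
\[
\bigoplus_{|I|\ \mathrm{even}}u_{I}\ \cong\ \bigoplus_{|I|\ \mathrm{odd}}u_{I}\ ,
\]
which replaces $(1-\ell)^{N}=0$. Taking indices on both sides gives \eqref{intro}.

The result is Theorem~\ref{main}. Besides the boundedness which is needed to define the
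traces, it only assumes a weak form of finite uniform topological dimension. The algebraic
approximation, the motivic condition, finite asymptotic dimension and countability of the
uniform structure are not required. In Corollary~\ref{original} we recover
\cite[Thm.~11.3]{Bun25} for any number of coarse components. The algebraic theorem
\cite[Thm.~10.11]{Bun25} is neither used nor reproved. From \cite{Bun25} we only take
definitions.

The classical theorem is due to Atiyah \cite{Ati76}. Further proofs and extensions are given
in \cite{CM03}, \cite{Sch05} and \cite[Thm.~6.4]{WY12}. Kaad and Proietti \cite{KP} avoid
differential operators by means of a Chern character with values in Alexander--Spanier
cohomology. Two earlier approaches are particularly close to ours. Chatterji and Mislin
\cite{CM03} exploit that the $L^{2}$-index does not change if the group is enlarged. They
embed $G$ into an acyclic group and use the $K$-homology of its classifying space. We use the
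same invariance, but only for the embeddings into $G^{N}$. The idempotence of the group trace
is an idea of Antonini, Azzali and Skandalis \cite{AAS16}. They construct $KK$-theory with real
coefficients as a limit over $\mathrm{II}_{1}$-factors and show that this idempotent acts as
the identity on free and proper algebras. Our unitary equivalence is the classical Clifford
algebra formula for products of relative $K$-theory classes \cite{ABS64}. What we add is the
combination of these ideas in one identity which applies directly to controlled morphisms.

The paper is organized as follows. In Section~\ref{cov} we construct the partition of unity.
In Section~\ref{transfer} we use it to obtain the cone transfer and a local formula for it.
Section~\ref{core} contains the main argument, which is a statement about $C^{*}$-algebras.
In Section~\ref{index} we deduce the index theorem.

\section{Uniform coverings and partitions of unity}\label{cov}

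In this section we trivialize a uniform covering near the supports of finitely many uniformly
continuous functions. We refer to \cite{BEKW20} for $G$-uniform bornological coarse spaces.
We write $\cU_{Y}$ for the set of uniform entourages of $Y$. A subset $W$ is called
$U$-bounded if $W\times W\subseteq U$.

Let $G$ be a group and $f:X\to Y$ be a uniform $G$-covering
\cite[Def.~3.1 \& 3.3]{Bun25}. We need the following parts of this definition. The map $f$ is
controlled and bornological, and its fibres are locally finite $G$-torsors. Furthermore, $X$
has a $G$-invariant entourage $P$ with these properties:
\begin{enumerate}
\item[(P1)] $P$ is uniform and coarse.
\item[(P2)] There is $U_{0}$ in $\cU_{Y}$ such that for $(y',y)$ in $U_{0}$ and $x$ in
$f^{-1}(y)$ exactly one point $x'$ in $f^{-1}(y')$ satisfies $(x',x)\in P$.
\item[(P3)] Every uniform entourage of $X$ contains $P\cap f^{-1}(U)$ for some $U$ in
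$\cU_{Y}$.
\end{enumerate}

We choose a set-theoretic section $s$ of $f$ and identify the set $Y\times G$ with $X$ by
$(y,g)\mapsto g^{-1}s(y)$. Then $k$ in $G$ acts by $(y,g)\mapsto(y,gk^{-1})$. By (P2) and the
invariance of $P$ there is a function $\gamma:U_{0}\to G$ such that for $(y',y)$ in $U_{0}$
\begin{equation}\label{gamma}
((y',g'),(y,g))\in P\quad\Longleftrightarrow\quad g'=\gamma(y',y)g\ .
\end{equation}

\begin{lem}\label{flat}
There is $U_{1}$ in $\cU_{Y}$ with $U_{1}\subseteq U_{0}$ such that every $U_{1}$-bounded set
$W$ admits a function $h_{W}:W\to G$ with $\gamma(y',y)=h_{W}(y')h_{W}(y)^{-1}$ for all $y,y'$
in $W$.
\end{lem}
\begin{proof}
By (P1) and (P3) we can choose $U_{1}\subseteq U_{0}$ such that $R:=P\cap f^{-1}(U_{1})$
satisfies $R\circ R^{-1}\subseteq P$. We fix $y_{0}$ in $W$ and set
$h_{W}(y):=\gamma(y,y_{0})$. Then $((y,h_{W}(y)),(y_{0},1))\in R$ for all $y$ in $W$. Hence
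$((y',h_{W}(y')),(y,h_{W}(y)))\in P$, and we apply \eqref{gamma}.
\end{proof}

An entourage $V$ is a Lebesgue entourage of a covering if every $V$-bounded set lies in one of
its members.

\begin{ddd}\label{dim}
We say that $Y$ has finite dimension at uniform scales if for every $U$ in $\cU_{Y}$ it has a
covering by $U$-bounded sets which has finite multiplicity and a Lebesgue entourage in
$\cU_{Y}$.
\end{ddd}

Finite uniform topological dimension in the sense of \cite[Def.~4.5]{Bun25} requires such
coverings with a common bound on their multiplicities. It therefore implies this condition.

\begin{prop}\label{partition}
Assume that $Y$ has finite dimension at uniform scales. Then there are $U$ in $\cU_{Y}$ with
$U\subseteq U_{1}$, uniformly continuous functions $\phi_{1},\dots,\phi_{N}:Y\to[0,1]$ with
$\sum_{i}\phi_{i}^{2}=1$, and functions $h_{1},\dots,h_{N}:Y\to G$ such that
\begin{equation}\label{triv}
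\gamma(y',y)=h_{i}(y')h_{i}(y)^{-1}\qquad
\text{whenever $(y',y)\in U$ and $\phi_{i}(y)\neq0$}\ .
\end{equation}
\end{prop}
\begin{proof}
We use the standard colouring of a covering by the barycentric subdivision of its nerve. Let
$\cW$ be a covering by $U_{1}$-bounded sets with multiplicity at most $N$ and with a Lebesgue
entourage $V$ in $\cU_{Y}$. As in every uniform space, there is a uniformly continuous
pseudo-metric $d$ on $Y$ with $\{d<2\}\subseteq V$ \cite[Ch.~6]{Kel55}. For $W$ in $\cW$ we set
$\rho_{W}(y):=\min(1,d(y,Y\setminus W))$. At every point at most $N$ of these functions are
non-zero. One of them is equal to $1$, since open balls of radius $1$ are $V$-bounded. We list
their values in decreasing order, adding zeros if necessary:
\[
1=r_{1}(y)\ge r_{2}(y)\ge\dots\ge r_{N+1}(y)=0\ .
\]
The functions $\rho_{W}$, and hence the $r_{i}$, are $1$-Lipschitz. At every point one of the
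gaps $r_{i}-r_{i+1}$ is at least $1/N$. We therefore get uniformly continuous functions with
$\sum_{i}\phi_{i}^{2}=1$ by setting
\[
\psi_{i}:=\max\Big(0,r_{i}-r_{i+1}-\frac{1}{2N}\Big)\ ,\qquad
\phi_{i}:=\psi_{i}\Big(\sum_{k=1}^{N}\psi_{k}^{2}\Big)^{-1/2}\ .
\]

We fix a total order on $\cW$. If $r_{i}(y)>r_{i+1}(y)$, then
$\cW_{i}(y):=\{W\in\cW\mid\rho_{W}(y)\ge r_{i}(y)\}$ has exactly $i$ members, and all of them
contain $y$. In this case we set $h_{i}(y):=h_{W}(y)$ for the least member $W$ of
$\cW_{i}(y)$. Otherwise we set $h_{i}(y):=1$.

Let $U:=U_{1}\cap\{d<\frac{1}{4N}\}$, and assume that $(y',y)\in U$ and $\phi_{i}(y)\ne0$. The
$i$th gap at $y$ exceeds $\frac{1}{2N}$, while every $\rho_{W}$ changes by less than
$\frac{1}{4N}$ between $y$ and $y'$. So the $i$th gap at $y'$ is positive and
$\cW_{i}(y')=\cW_{i}(y)$. Thus $h_{i}(y)$ and $h_{i}(y')$ are values of the same function
$h_{W}$, and \eqref{triv} follows from Lemma~\ref{flat}.
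\end{proof}

\section{The cone transfer}\label{transfer}

In this section we describe the cone boundary and the cone transfer in terms of controlled
morphisms.

Let $\bC$ be a $C^{*}$-category with trivial $G$-action which admits all AV-sums and whose
multiplier category $M\bC$ is idempotent complete \cite{BEa}. We recall the $C^{*}$-category
$\bV_{\bC}(Z)$ of a bornological coarse space $Z$ from \cite{BEb}. An object is an AV-sum $M$
of a family $(M(z))_{z\in Z}$ of unital objects with locally finite support. A morphism
$a:M\to M'$ in $M\bC$ is determined by its matrix coefficients $a_{z',z}:M(z)\to M'(z')$. It
is controlled if its support $\{(z',z)\mid a_{z',z}\ne0\}$ is a coarse entourage. In this case
each of its rows and columns has finitely many non-zero entries. The morphisms of
$\bV_{\bC}(Z)$ are the norm limits of controlled morphisms. In the equivariant version
$\bV^{G}_{\bC}(Z)$ the objects carry a unitary $G$-action covering the action on $Z$, and one
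takes limits of invariant controlled morphisms. Applying topological $K$-theory gives the
coarse homology theories $\KX_{\bC}$ and $\KX^{G}_{\bC}$.

The cone $\cO^{\infty}(Y)$ is the set $\R\times Y$ with the product bornology. A coarse
entourage of the product is a coarse entourage of the cone if, for every uniform entourage of
the product, its part over $(n,\infty)$ lies in that uniform entourage for large $n$. We
consider the subspace $\cO(Y):=[0,\infty)\times Y$ and set $\bD(Y):=\bV_{\bC}(\cO(Y))$. On
every object we let $p_{n}$ be the projection onto the part over $[0,n]\times Y$. These
projections generate a closed ideal $\bJ(Y)$, and we get an exact sequence
\begin{equation}\label{seq}
0\to\bJ(Y)\to\bD(Y)\to\bQ(Y)\to0\ .
\end{equation}
The class $[a]$ in $\bQ(Y)$ of a morphism $a$ has norm $\lim_{n}\|a(1-p_{n})\|$.

The axioms of a coarse homology theory provide isomorphisms
\begin{equation}\label{ident}
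\pi_{1}\KX_{\bC}(\cO^{\infty}(Y))\cong K_{1}(\bQ(Y))\ ,\qquad
K_{0}(\bJ(Y))\cong\pi_{0}\KX_{\bC}(Y)\ .
\end{equation}
The first comes from excision and the flasqueness of the spaces $(-\infty,n]\times Y$. The
second is induced by the coarse equivalences $[0,n]\times Y\to Y$. The cone boundary $\dc$ is
the Mayer--Vietoris boundary for the decomposition of the cone along $\{0\}\times Y$, see
\cite[Sec.~9]{BE20}. Under \eqref{ident} it is thus the boundary map of \eqref{seq}, up to a
universal sign which we ignore. The same applies to the equivariant categories $\bJ^{G}(X)$,
$\bD^{G}(X)$ and $\bQ^{G}(X)$.

We regard functions on $Y$ as functions on $\cO(Y)$ which do not depend on the first
coordinate, and similarly for $\gamma$. A bounded scalar function acts diagonally on every
object. We recall the proof of the following standard fact, compare \cite[Ch.~5]{HR00}.

\begin{lem}\label{comm}
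If $\phi:Y\to[0,1]$ is uniformly continuous, then $[\phi a]=[a\phi]$ for every morphism $a$ of
$\bD(Y)$.
\end{lem}
\begin{proof}
We can assume that $a$ is controlled. Let $\delta>0$. After replacing $a$ by $a(1-p_{n})$ for a
large $n$, we have $|\phi(z')-\phi(z)|\le\delta$ on the support of $a$. Let $q_{k}$ be the
projection onto the part over $\{k\delta\le\phi<(k+1)\delta\}$, and set
$\psi:=\sum_{k}k\delta q_{k}$. Then $\|\phi-\psi\|\le\delta$, and $q_{k}aq_{l}=0$ for
$|k-l|\ge2$. It follows that
\[
\psi a-a\psi=\delta\sum_{k}q_{k+1}aq_{k}-\delta\sum_{k}q_{k}aq_{k+1}\ .
\]
Both sums have norm at most $\|a\|$. Hence $\|[\phi a-a\phi]\|\le4\delta\|a\|$, and $\delta$
was arbitrary.
\end{proof}

We now assume that $Y$ has finite dimension at uniform scales and fix $U$, $\phi_{i}$ and
$h_{i}$ as in Proposition~\ref{partition}. For $M$ in $\bD(Y)$ let $\tilde M$ be the AV-sum of
$G$ copies of $M$. We place a copy of $M(z)$ at each point $(z,g)$ of
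$\cO(X)=\cO(Y)\times G$ and let $G$ permute the copies. Since $f$ is bornological and has
locally finite fibres, $\tilde M$ is an object of $\bD^{G}(X)$.

We call a controlled morphism $a$ \emph{small} if its support projects into $U$. If $a$ is
controlled, then $a(1-p_{n})$ is small for large $n$. So the classes of small morphisms are
dense in $\bQ(Y)$. The lift of a small morphism $a$ is the matrix
\begin{equation}\label{lift}
\tilde a_{(z',g'),(z,g)}:=
\begin{cases}
a_{z',z}&\text{if $a_{z',z}\neq0$ and $g'=\gamma(z',z)g$}\ ,\\
0&\text{otherwise}\ .
\end{cases}
\end{equation}
Let $a\otimes1$ denote the sum of $G$ copies of $a$. For $h:Y\to G$ let $\lambda(h)$ be the
unitary which moves the summand at $(z,g)$ to $(z,h(z)g)$. By \eqref{triv} we have the
equality of matrices
\begin{equation}\label{local}
\tilde a\,\phi_{i}=\lambda(h_{i})\,(a\phi_{i}\otimes1)\,\lambda(h_{i})^{*}\ .
\end{equation}

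\begin{lem}\label{functor}
The assignments $M\mapsto\tilde M$ and $[a]\mapsto[\tilde a]$ extend to a functor of
$C^{*}$-categories $\bQ(Y)\to\bQ^{G}(X)$.
\end{lem}
\begin{proof}
We multiply \eqref{local} by $\phi_{i}$ and sum over $i$. This shows that $\tilde a$ is the
matrix of a morphism in $M\bC$ with $\|\tilde a\|\le N\|a\|$. It is $G$-invariant. Its support
lies over the support of $a$ and projects into $P$, so it is controlled by (P1) and (P3).
Applying the estimate to $a(1-p_{n})$ for all $n$ we get $\|[\tilde a]\|\le N\|[a]\|$. Hence the
assignment is well-defined and extends by continuity. By Lemma~\ref{flat} we have
$\gamma(y'',y')\gamma(y',y)=\gamma(y'',y)$ and $\gamma(y,y')=\gamma(y',y)^{-1}$ on
$U_{1}$-bounded sets. After cutting off by $1-p_{n}$ for large $n$, the lift is therefore
compatible with the composition of any two given controlled morphisms and with adjoints.
\end{proof}

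\begin{ddd}
The cone transfer
\[
\tr:\pi_{1}\KX_{\bC}(\cO^{\infty}(Y))\to\pi_{1}\KX^{G}_{\bC}(\cO^{\infty}(X))
\]
is the homomorphism induced by this functor and \eqref{ident}.
\end{ddd}

\begin{rem}
In view of \eqref{gamma}, the matrix \eqref{lift} is the one which defines the transfer in
\cite[Sec.~6--8]{Bun25}. So we obtain the cone transfer of \cite[Def.~5.6]{Bun25} whenever the
latter is defined.\hB
\end{rem}

\section{The index of locally conjugate unitaries}\label{core}

In this section we show that a relation of the form \eqref{local} forces two indices to agree.

Let $J$ be a $C^{*}$-algebra with a family $(e_{z})_{z\in S}$ of mutually orthogonal
projections. We assume that the sums $e_{F}:=\sum_{z\in F}e_{z}$ over the finite subsets $F$
of $S$ form an approximate unit. Let $\tau$ be a linear functional on
$\bigcup_{F}e_{F}Je_{F}$ which restricts to a continuous trace on every $e_{F}Je_{F}$. We do
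not assume positivity.

For a group $\Gamma$ we form the spatial tensor product and its corona algebra
\[
J_{\Gamma}:=J\otimes C^{*}_{r}(\Gamma)\ ,\qquad Q_{\Gamma}:=\cM(J_{\Gamma})/J_{\Gamma}\ .
\]
Let $\omega$ be the canonical tracial state of $C^{*}_{r}(\Gamma)$. Since slice maps are
contractive, $\tau\otimes\omega$ is a continuous trace on every
$e_{F}Je_{F}\otimes C^{*}_{r}(\Gamma)$. As $K$-theory preserves filtered colimits, these
traces induce a homomorphism $K_{0}(J_{\Gamma})\to\C$. Its composition with the boundary map
is the index
\[
\ind_{\Gamma}:K_{1}(Q_{\Gamma})\to K_{0}(J_{\Gamma})\to\C\ .
\]
For the trivial group we omit the subscript $\Gamma$.

An injective homomorphism $\Delta:\Gamma'\to\Gamma$ induces a unital, trace-preserving
embedding $C^{*}_{r}(\Gamma')\to C^{*}_{r}(\Gamma)$. The resulting map
$J_{\Gamma'}\to J_{\Gamma}$ is non-degenerate and hence induces a unital homomorphism
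$\Delta_{*}:Q_{\Gamma'}\to Q_{\Gamma}$. The naturality of the boundary map gives
\begin{equation}\label{enlarge}
\ind_{\Gamma}(\Delta_{*}u)=\ind_{\Gamma'}(u)
\end{equation}
for every unitary $u$ in $Q_{\Gamma'}$. If $\Gamma'$ is trivial, then we write $u\otimes1$ for
$\Delta_{*}u$.

Functions $\phi:S\to[0,1]$ and $h:S\to\Gamma$ define multipliers of $J_{\Gamma}$ by the
strictly convergent sums
\[
\phi:=\sum_{z\in S}\phi(z)e_{z}\otimes1\ ,\qquad
\lambda(h):=\sum_{z\in S}e_{z}\otimes\lambda(h(z))\ ,
\]
where on the right $\lambda$ is the left regular representation. We use the same symbols for
their classes in $Q_{\Gamma}$. The element $\lambda(h)$ is unitary and commutes with $\phi$.
Furthermore $\lambda(hh')=\lambda(h)\lambda(h')$, $\Delta_{*}\phi=\phi$ and
$\Delta_{*}\lambda(h)=\lambda(\Delta\circ h)$.

Let $u$ in $Q$ and $\tilde u$ in $Q_{G}$ be unitaries.

\begin{prop}\label{key}
Assume that there are functions $\phi_{1},\dots,\phi_{N}:S\to[0,1]$ with
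$\sum_{i}\phi_{i}^{2}=1$ and functions $h_{1},\dots,h_{N}:S\to G$ such that for all $i$
\begin{equation}\label{hyp}
\phi_{i}u=u\phi_{i}\ ,\qquad
\tilde u\,\phi_{i}=\lambda(h_{i})\,(u\phi_{i}\otimes1)\,\lambda(h_{i})^{*}\ .
\end{equation}
Then $\ind_{G}(\tilde u)=\ind(u)$.
\end{prop}
\begin{proof}
We set $\Gamma:=G^{N}$. For a subset $I$ of $\{1,\dots,N\}$ let $\Delta_{I}:G\to\Gamma$ send
$g$ to the tuple with entry $g$ at the places in $I$ and entry $1$ elsewhere. It is injective
if $I$ is not empty. We define unitaries in $Q_{\Gamma}$ by
\[
u_{\emptyset}:=u\otimes1\ ,\qquad u_{I}:=(\Delta_{I})_{*}\tilde u\quad(I\neq\emptyset)\ .
\]
By \eqref{enlarge} we have
\begin{equation}\label{values}
\ind_{\Gamma}(u_{\emptyset})=\ind(u)\ ,\qquad
\ind_{\Gamma}(u_{I})=\ind_{G}(\tilde u)\quad(I\neq\emptyset)\ .
\end{equation}

Let $w_{I,i}:=\lambda(\Delta_{I}\circ h_{i})$. Applying $(\Delta_{I})_{*}$ to \eqref{hyp} we
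get
\begin{equation}\label{localI}
u_{I}\phi_{i}=w_{I,i}\,u_{\emptyset}\phi_{i}\,w_{I,i}^{*}\ .
\end{equation}
This equality also holds for $I=\emptyset$, since $w_{\emptyset,i}=1$. It implies
$u_{I}=\sum_{i}w_{I,i}u_{\emptyset}\phi_{i}^{2}w_{I,i}^{*}$. In particular $u_{I}$ commutes
with $\phi_{1},\dots,\phi_{N}$.

We now set $v_{i}:=\phi_{i}w_{\{i\},i}$. These elements are normal and involve different
factors of $\Gamma$. So the $v_{i}$ and their adjoints all commute with each other, and
$\sum_{i}v_{i}^{*}v_{i}=1$. If $i\notin I$, then $w_{I\cup\{i\},i}=w_{\{i\},i}w_{I,i}$. Using
\eqref{localI} twice we obtain
\begin{equation}\label{intertwine}
u_{I\cup\{i\}}v_{i}=w_{\{i\},i}\,w_{I,i}\,u_{\emptyset}\phi_{i}\,w_{I,i}^{*}
=w_{\{i\},i}\,u_{I}\phi_{i}=v_{i}u_{I}\ .
\end{equation}

The exterior algebra $\Lambda$ of $\C^{N}$ has an orthonormal basis indexed by the subsets
$I$. Let $\epsilon_{i}$ be the exterior multiplication by the $i$th basis vector of $\C^{N}$.
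In $Q_{\Gamma}\otimes\End(\Lambda)$ we consider the diagonal unitary and the odd selfadjoint
element
\[
\mathbf{u}:=\bigoplus_{I}u_{I}\ ,\qquad
T:=\sum_{i=1}^{N}\big(v_{i}\otimes\epsilon_{i}+v_{i}^{*}\otimes\epsilon_{i}^{*}\big)\ .
\]
The relations $\epsilon_{i}\epsilon_{k}+\epsilon_{k}\epsilon_{i}=0$ and
$\epsilon_{i}\epsilon_{k}^{*}+\epsilon_{k}^{*}\epsilon_{i}=\delta_{ik}$ give
$T^{2}=\sum_{i}v_{i}^{*}v_{i}=1$. By \eqref{intertwine} the element $\mathbf{u}$ commutes with
every $v_{i}\otimes\epsilon_{i}$. Being unitary, it also commutes with their adjoints, and
hence with $T$. Consequently $T$ is a unitary equivalence between
$\bigoplus_{|I|\ \mathrm{even}}u_{I}$ and $\bigoplus_{|I|\ \mathrm{odd}}u_{I}$. These two
unitaries thus have the same class in $K_{1}(Q_{\Gamma})$. With \eqref{values} and
$\sum_{I\neq\emptyset}(-1)^{|I|}=-1$ we conclude that
\[
0=\sum_{I}(-1)^{|I|}\,\ind_{\Gamma}(u_{I})=\ind(u)-\ind_{G}(\tilde u)\ .\qedhere
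\]
\end{proof}

\begin{ex}
For $N=2$ the unitary
$\left(\begin{smallmatrix}v_{1}&-v_{2}^{*}\\ v_{2}&v_{1}^{*}\end{smallmatrix}\right)$
conjugates $u_{\emptyset}\oplus u_{\{1,2\}}$ to $u_{\{1\}}\oplus u_{\{2\}}$. This gives
$\ind(u)+\ind_{G}(\tilde u)=2\,\ind_{G}(\tilde u)$.\hB
\end{ex}

\section{The topological \texorpdfstring{$L^{2}$}{L2}-index theorem}\label{index}

In this section we apply Proposition~\ref{key} to the cone transfer.

Let $\bC$ be as in Section~\ref{transfer}. As in \cite[Sec.~9 \& 11]{Bun25} we equip it with a
continuous trace $\tau$ defined on all unital objects. Thus for every such object $C$ we have
a continuous linear functional $\tau:\End_{\bC}(C)\to\C$, and $\tau(ab)=\tau(ba)$ for all
$a:C\to C'$ and $b:C'\to C$ between unital objects.

Let $f:X\to Y$ be a uniform $G$-covering. We write $\pic$ for the set of coarse components.
For $j$ in $\pic(X)/G$ the coarse $G$-component $X_{j}$ is the union of the components in the
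orbit $j$. It is $G$-bounded if it is the union of the translates of a bounded set. If the
coarse components of $Y$ are bounded and all $X_{j}$ are $G$-bounded, then $\tau$ induces
homomorphisms
\[
\tau^{K}_{Y}:\pi_{0}\KX_{\bC}(Y)\to\prod_{\pic(Y)}\C\ ,\qquad
\tau^{K,G}_{X}:\pi_{0}\KX^{G}_{\bC}(X)\to\prod_{\pic(X)/G}\C\ .
\]
The entries of the first come from the traces $a\mapsto\sum_{y}\tau(a_{y,y})$, where $y$ runs
through a component. Those of the second come from $b\mapsto\sum_{x}\tau(b_{x,x})$, where $x$
runs through representatives of the $G$-orbits in $X_{j}$. All these sums are finite.

We set $Z_{j}:=f(X_{j})$. This set is coarsely connected, and $X_{j}=f^{-1}(Z_{j})$. By (P1)
and (P2) we have $U_{0}[Z_{j}]=Z_{j}$. So the coefficients of a controlled morphism between
$\cO(Z_{j})$ and its complement vanish outside of $[0,n]\times Y$ for large $n$. Cutting down
to $\cO(Z_{j})$ therefore defines a functor $\bQ(Y)\to\bQ(Z_{j})$. We denote the induced map
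in $K$-theory by $\sigma\mapsto\sigma_{|Z_{j}}$.

\begin{theorem}[Topological $L^{2}$-index theorem]\label{main}
We assume:
\begin{enumerate}
\item\label{a1} $Y$ has finite dimension at uniform scales.
\item\label{a2} The coarse components of $Y$ are bounded, and the coarse $G$-components of $X$
are $G$-bounded.
\end{enumerate}
Then for every $\sigma$ in $\pi_{1}\KX_{\bC}(\cO^{\infty}(Y))$ and every $j$ in $\pic(X)/G$ we
have
\begin{equation}\label{formula}
\big(\tau^{K,G}_{X}\,\dc\,\tr(\sigma)\big)_{j}=\tau^{K}_{Z_{j}}\,\dc(\sigma_{|Z_{j}})\ .
\end{equation}
In particular, if every $Z_{j}$ is a coarse component of $Y$, then the following diagram
commutes:
\begin{equation}\label{square}
\begin{CD}
\pi_{1}\KX^{G}_{\bC}(\cO^{\infty}(X)) @>{\dc}>> \pi_{0}\KX^{G}_{\bC}(X)
 @>{\tau^{K,G}_{X}}>> \prod_{\pic(X)/G}\C\\
@A{\tr}AA @. @AA{f^{*}}A\\
\pi_{1}\KX_{\bC}(\cO^{\infty}(Y)) @>{\dc}>> \pi_{0}\KX_{\bC}(Y)
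 @>{\tau^{K}_{Y}}>> \prod_{\pic(Y)}\C
\end{CD}
\end{equation}
\end{theorem}

\begin{proof}
Cutting down to a coarse component of $Y$ is a morphism of the exact sequences \eqref{seq} and
hence commutes with $\dc$. This shows that \eqref{formula} implies the last assertion. In the
same way, cutting down to $X_{j}$ commutes with $\dc$. By \eqref{lift} the transfer intertwines
it with cutting down to $Z_{j}$. We can therefore replace $f$ by $X_{j}\to Z_{j}$ and restrict
the data of Proposition~\ref{partition}. From now on $X$ is a single $G$-component and $Y$ is
bounded and coarsely connected.

The $K$-theory of $C^{*}$-categories preserves filtered colimits and Morita equivalences
\cite{BEa}. Since $\bQ(Y)$ is unital and additive, $\sigma$ is thus represented by a unitary
endomorphism of an object $M$. Its transfer is represented by the image of this unitary under
the functor from Lemma~\ref{functor}. Let $J\subseteq D$ be the endomorphism algebras of $M$ in
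$\bJ(Y)$ and $\bD(Y)$, and let $\tilde J\subseteq\tilde D$ be those of $\tilde M$ in
$\bJ^{G}(X)$ and $\bD^{G}(X)$.

Let $S$ be the support of $M$ and $e_{z}$ be the projection onto $M(z)$. Since $Y$ is bounded,
every $p_{n}$ is a finite sum of projections $e_{z}$. Since $Y$ is coarsely connected, we have
$p_{n}Jp_{n}=\End_{\bC}(p_{n}M)$. Hence $J$, $(e_{z})_{z\in S}$ and $\tau$ are as in
Section~\ref{core}. The canonical map $D\to\cM(J)$ sends our unitary in $D/J$ to a unitary $u$
in $Q$. By \eqref{ident} and the naturality of the boundary map,
\begin{equation}\label{down}
\tau^{K}_{Y}\,\dc(\sigma)=\ind(u)\ .
\end{equation}

We next consider a controlled element $b$ of $p_{n}\tilde Dp_{n}$. By invariance its matrix has
the form $b_{(z',g'),(z,g)}=b(g'g^{-1})_{z',z}$ for elements $b(g)$ of $p_{n}Jp_{n}$. Only
finitely many of them are non-zero, because the columns of $b$ are finite. We set
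\[
\iota(b):=\sum_{g\in G}b(g)\otimes\lambda(g)\in J_{G}\ .
\]
The map $\iota$ preserves products and adjoints. It is isometric, since $b$ and $\iota(b)$ have
the same $G\times G$-matrix over $p_{n}Jp_{n}$, and both norms are the supremum of the norms of
its finite submatrices. So it extends to a homomorphism $\iota:\tilde J\to J_{G}$. This
homomorphism is non-degenerate because $\iota(p_{n})=p_{n}\otimes1$. It therefore induces
$\iota:\tilde D\to\cM(J_{G})$ and $\tilde D/\tilde J\to Q_{G}$. Let $\tilde u$ in $Q_{G}$ be the
image of the unitary representing $\tr(\sigma)$. The trace of $b$ which defines
$\tau^{K,G}_{X}$ is
\[
\sum_{z\in S}\tau(b_{(z,1),(z,1)})=\tau(b(1))=(\tau\otimes\omega)(\iota(b))\ .
\]
By continuity and the naturality of the boundary map we get
\begin{equation}\label{up}
\tau^{K,G}_{X}\,\dc\,\tr(\sigma)=\ind_{G}(\tilde u)\ .
\end{equation}

It remains to check \eqref{hyp} for the functions from Proposition~\ref{partition}. The first
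relation is Lemma~\ref{comm}. For a small endomorphism $a$ of $M$, the non-zero coefficients of
the multiplier $\iota(\tilde a)$ are
\[
(e_{z'}\otimes1)\,\iota(\tilde a)\,(e_{z}\otimes1)=a_{z',z}\otimes\lambda(\gamma(z',z))\ .
\]
A multiplier is determined by its coefficients. So \eqref{triv} shows that \eqref{local} holds
in $\cM(J_{G})$ with $\iota(\tilde a)$ in place of $\tilde a$. The classes of small
endomorphisms are dense in $D/J$, and the second relation follows by continuity. By
Proposition~\ref{key} the numbers \eqref{down} and \eqref{up} are equal.
\end{proof}

We finally deduce \cite[Thm.~11.3]{Bun25}. Let $\mathrm{Yo}\mathcal{B}$ denote the universal
local homology theory of \cite[Sec.~4]{BE20}. The hypotheses of that theorem include all of the
following.

\begin{kor}\label{original}
Assume that $\mathrm{Yo}\mathcal{B}(Y)$ lies in the localizing subcategory generated by
$\mathrm{Yo}\mathcal{B}(*)$, that $Y$ has finite uniform topological dimension, and that
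Assumption~\ref{a2} of Theorem~\ref{main} holds. Then \eqref{square} commutes.
\end{kor}
\begin{proof}
By Theorem~\ref{main} it suffices to show that every $Z_{j}$ is a coarse component. This
condition does not involve $\bC$, so we can test it with Hilbert space coefficients. By
\cite[Sec.~3 \& 9]{BE20} the cone boundary $\Sigma^{-1}\KX\cO^{\infty}\to\KX$ is a
transformation between local homology theories, and it is an equivalence on the point. By the
first assumption it is then an equivalence on $Y$.

Suppose that $y$ in $Z_{j}$ and $y'$ in $Y\setminus Z_{j}$ lie in the same coarse component.
Let $\sigma_{0}$ in $\pi_{1}\KX(\cO^{\infty}(*))\cong\mathbb{Z}$ be the class of index $1$. We
regard $y$ and $y'$ as maps $*\to Y$ and set $\sigma:=y_{*}\sigma_{0}-y'_{*}\sigma_{0}$. The two
maps are close, so $\dc(\sigma)=0$ and hence $\sigma=0$. But
$\sigma_{|Z_{j}}=y_{*}\sigma_{0}$ has index $1$, which is a contradiction.
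\end{proof}

\begin{rem}
The condition on the sets $Z_{j}$ in the last assertion of Theorem~\ref{main} is necessary. If
it fails, then by \eqref{formula} the class $\sigma$ from the preceding proof has $j$th entry
$1$ along the upper path of \eqref{square} and $0$ along the lower path. A corresponding
condition is assumed in \cite[Prop.~10.9]{Bun25}.

The motivic assumption of Corollary~\ref{original}, taken literally, is restrictive. It makes
the cone boundary an equivalence, which is not the case for a circle. Theorem~\ref{main} does
not depend on it. For a $G$-covering of a compact Riemannian manifold or of a finite simplicial
complex, equipped with the path metrics, every $Z_{j}$ is a coarse component by path lifting.
So Theorem~\ref{main} gives \eqref{square} directly in these cases, which are the ones needed
for Atiyah's theorem and for Higson's counterexample in \cite[Ex.~11.5 \& Sec.~12]{Bun25}.\hB
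\end{rem}

\end{document}
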